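\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\GLoc}{G\mbox{-}\mathrm{Loc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\prf}{\noindent{\it Proof. }}
\newcommand{\qed}{\ \hfill$\blacksquare$\medskip}

\theoremstyle{change}
\theoremheaderfont{\scshape}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[defin]{Remark}
\newtheorem{noname}[defin]{}
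\numberwithin{equation}{section}

\title{Orbifold Theories and Twisted Representations:\\ An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act on a quantum field theory $A$ on the line. M\"uger proved that the representation category of the orbifold theory $A^G$ is the $G$-fixed part of the braided crossed $G$-category $\GLoc A$ of twisted representations. We give a short proof. Its only tool is an isometry $v$, available in every interval, whose $G$-translates have orthogonal ranges. The decisive point is that the extension $\theta$ to $A$ of a representation of $A^G$ splits into twisted representations. It follows by applying $\theta$ to the identity $x=v^*\sum_g\beta_g(vx)$, which shows that $\theta(v)^*\beta_g(v)$ is the projection onto the $g$-twisted part.

Right multiplication by $v$ then yields the converse equivalence $\Loc_fA^G\rtimes\cS\simeq\GLoc_fA$. We also construct the braiding and the conjugates in $\GLoc_fA$, and we recover the existence and the total dimension of the $g$-twisted sectors of a completely rational model.
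\end{abstract}

\section{Introduction}

In the operator algebraic description of a chiral conformal field theory $A$, representations are realized as localized endomorphisms, and they form a braided tensor category $\Loc A$. When a finite group $G$ acts on $A$ by symmetries $\beta_g$, one would like to compute the corresponding category of the fixpoint, or orbifold, theory $A^G$. The study of models \cite{dvvv} showed that this requires twisted representations of $A$. M\"uger \cite{M} described these as endomorphisms which act trivially to the left of some interval and as $\beta_g$ to its right. He showed that they form a braided crossed $G$-category $\GLoc A$ in the sense of Turaev \cite{tur}, and he proved the isomorphism of braided tensor categories
\begin{equation}\label{e-main}
\Loc_fA^G\ \cong\ (\GLoc_fA)^G,
\end{equation}
where the subscript indicates finite dimension. He also proved the equivalence of braided crossed $G$-categories
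\begin{equation}\label{e-conv}
\Loc_fA^G\rtimes\cS\ \simeq\ \GLoc_fA ,
\end{equation}
where $\cS\simeq\Rep\,G$ consists of the sectors of $A^G$ that occur in the vacuum representation of $A$.

The difficulty in (\ref{e-main}) is to show that the natural extension $\theta$ to $A$ of a localized endomorphism of $A^G$ is a direct sum of twisted representations. In \cite{M} this is done by way of the crossed product $\Loc_fA^G\rtimes\cS$. The intertwiners between extensions, computed in \cite{M01}, are identified with the morphisms of that category. Its $G$-grading is taken from \cite{M04}, and a diagrammatic calculation shows that a simple object of degree $g$ acts as $\beta_g$ on a half line. The restriction functor in the other direction rests on a vanishing theorem for cocycles in type III factors.

We replace these steps by a computation inside the local algebras. Choose an isometry $v$ with $v^*\beta_g(v)=\delta_{g,e}$. Then every $x$ satisfies
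\[ x=v^*\sum_{g\in G}\beta_g(vx). \]
The sum is $G$-invariant. If $v$ and $x$ lie to the right of the localization region, $\theta$ therefore leaves it fixed, and
\[ \theta(x)=\sum_{g\in G}p_g\,\beta_g(x),\qquad p_g=\theta(v)^*\beta_g(v). \]
On moving $v$ far to the right one sees that the $p_g$ are orthogonal projections commuting with $\theta$. This is the required decomposition. The same $v$ serves to construct $\theta$ and to show that restrictions are transportable. The resulting proof of (\ref{e-main}) occupies Subsections \ref{ss-R}--\ref{ss-iso}. It uses no Frobenius algebras, crossed products, duals or cohomology, and it applies to objects of infinite dimension as well.

We turn to related work. The formula for $p_g$ is modelled on the Galois theory of commutative rings. There Chase, Harrison and Rosenberg \cite[\S3]{chr} compare two homomorphisms out of a Galois extension by means of idempotents indexed by $G$. In our setting locality takes the place of commutativity. Categorical idempotents serving the same purpose occur in the work of Kirillov \cite{kir} and McRae \cite{mcr}, where they act on modules over the regular algebra of $G$. Recently Mar\'{\i}n-Salvador \cite{ms1,ms2} proved a version of (\ref{e-main}) for arbitrary conformal nets, including the balance, which we do not consider. His proof identifies twisted representations with such modules by means of crossed categorical extensions, and then adapts arguments from \cite{mcr}. Our argument needs neither step. Extending an endomorphism by its charge transporters is Roberts' method, cf.\ \cite{cdr}. The result is also known as $\alpha$-induction \cite{lre,be}, and it is applied to solitons of orbifolds in \cite{klx}. The sources of some smaller ideas are given where they are used.

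In Section \ref{s-cat} we construct $\GLoc A$ for an arbitrary group, so that no result of \cite{M} has to be assumed. Section \ref{s-orb} proves (\ref{e-main}) and (\ref{e-conv}) under the hypotheses of \cite{M}. Up to that point the only outside results used are basic facts on factors, the index and conjugates, cf.\ \ref{facts}. Section \ref{s-rat} gives the application to completely rational models. As in \cite{M}, this application relies on theorems of Kawahigashi, Longo and M\"uger \cite{klm} and of Xu \cite{xu}.

\section{The Braided Crossed G-Category of a Chiral Theory}\label{s-cat}

\subsection{Nets on $\RR$ and twisted endomorphisms}

Intervals are non-empty, bounded and open, and $I<J$ means $\sup I\le\inf J$. Given algebras $A(I)$ that increase with $I$, we put
\[ A_\infty=\bigcup_J A(J),\qquad A_{<I}=\bigcup_{J<I}A(J),\qquad A_{>I}=\bigcup_{J>I}A(J). \]
These unions are directed. We write $A(I^\perp)$ for the algebra generated by $A_{<I}$ and $A_{>I}$.

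\begin{defin}
A QFT on $\RR$ is an increasing, irreducible family of type III factors $A(I)$ on a separable Hilbert space $\cH$ with a vacuum vector, such that
\begin{itemize}
\item $A(I)=A(I^\perp)'$ (locality and Haag duality);
\item $A(I)\vee A(J)=A(K)$ if $I,J$ arise from $K$ by removing a point (strong additivity).
\end{itemize}
An action of a group $G$ on $A$ is a unitary representation $V$ fixing the vacuum, such that $\beta_g=\Ad V(g)$ maps each $A(I)$ onto itself, and does so non-trivially if $g\ne e$.
\end{defin}

In a type III factor on $\cH$, every non-zero projection has the form $ss^*$ with $s$ an isometry. We use this throughout.

The unital $*$-endomorphisms of $A_\infty$ form a strict tensor $*$-category. Here $\Hom(\rho,\sigma)$ consists of the $t\in A_\infty$ with $t\rho(x)=\sigma(x)t$ for all $x$. The tensor product is $\rho\otimes\sigma=\rho\sigma$ on objects and $s\otimes t=s\rho(t)$ on morphisms, where $\rho$ is the source of $s$. The group acts by strict tensor automorphisms $\gamma_g(\rho)=\beta_g\rho\beta_g^{-1}$, $\gamma_g(t)=\beta_g(t)$. A direct sum is an endomorphism $\sum_i s_i\rho_i(\cdot)s_i^*$, where the $s_i$ are finitely many isometries with $\sum_i s_is_i^*=1$.

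\begin{defin}
An endomorphism $\rho$ is $g$-localized in $I$ if $\rho=\id$ on $A_{<I}$ and $\rho=\beta_g$ on $A_{>I}$. It is transportable if, for every $J$, it is unitarily equivalent to one that is $g$-localized in $J$. We then call it homogeneous of degree $g$.

The direct sums of homogeneous endomorphisms form the full subcategory $\GLoc A$, and $\Loc A$ is its part of degree $e$. A direct sum is $G$-localized in $I$ if it can be written with all $s_i\in A(I)$ and all $\rho_i$ localized in $I$.
\end{defin}

Thus each object is $G$-localized in some interval, and is unitarily equivalent to an object $G$-localized in any prescribed interval.

\begin{lemma}\label{l-loc}
Let $\rho$ be $g$-localized and $\sigma$ be $h$-localized in $I$. Then $\rho(A(I))\subset A(I)$. The space $\Hom(\rho,\sigma)$ lies in $A(I)$ if $g=h$, and is zero otherwise.
\end{lemma}

\prf We have $\rho(A(I^\perp))=A(I^\perp)$. This algebra commutes with $\rho(A(I))$ and, if $g=h$, with every $t\in\Hom(\rho,\sigma)$. Haag duality gives the two inclusions. If $g\ne h$, take $J>I$ with $t\in A(J)'$, and $x\in A(J)$ with $\beta_g(x)\ne\beta_h(x)$. Then $t(\beta_g(x)-\beta_h(x))=0$, and $t=0$ because $A(J)$ is a factor.
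\qed

In particular the degree $\partial\rho$ is well defined, and morphisms between objects $G$-localized in $I$ lie in $A(I)$. The definitions give
\[ \partial(\rho\sigma)=\partial\rho\,\partial\sigma,\qquad \partial\gamma_k(\rho)=k\,\partial\rho\,k^{-1}. \]
Transporters for $\rho\sigma$ and $\gamma_k(\rho)$ are obtained by applying $\otimes$ and $\beta_k$ to transporters for $\rho$ and $\sigma$. If $\rho$ is $g$-localized in $I$, a non-zero projection in $\End\,\rho$ equals $ss^*$ for an isometry $s\in A(I)$, and $s^*\rho(\cdot)s$ is $g$-localized in $I$. Doing this in every interval shows that subobjects are transportable. So $\GLoc A$ is a crossed $G$-category with direct sums, subobjects and simple unit.

\subsection{Construction of the braiding}

A braiding of a crossed $G$-category is a natural family of isomorphisms $c_{\rho,\sigma}:\rho\sigma\to\gamma_g(\sigma)\rho$, for $\rho$ of degree $g$, which satisfies
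\begin{equation}\label{e-axioms}
\begin{gathered}
c_{\rho,\sigma\eta}=(1\otimes c_{\rho,\eta})(c_{\rho,\sigma}\otimes1),\qquad
c_{\rho\pi,\sigma}=(c_{\rho,\gamma_{\partial\pi}(\sigma)}\otimes1)(1\otimes c_{\pi,\sigma}),\\
\gamma_k(c_{\rho,\sigma})=c_{\gamma_k(\rho),\gamma_k(\sigma)}.
\end{gathered}
\end{equation}
For $I<J$, call $(\rho,\sigma)$ an $(I,J)$-pair if $\rho$ is homogeneous and localized in $I$, and $\sigma$ is $G$-localized in $J$. The following argument is that of Doplicher, Haag and Roberts \cite{dhr71}, with $\beta_g$ inserted.

\begin{prop}
$\GLoc A$ has a unique braiding with $c_{\rho,\sigma}=1$ for all $(I,J)$-pairs and all $I<J$. It is unitary.
\end{prop}

\prf Let $s:\rho\to\rho'$ and $t:\sigma\to\sigma'$ be morphisms between $(I,J)$-pairs, with $\partial\rho=\partial\rho'=g$. Since $s\in A(I)$ and $t\in A(J)$, we have in $A_\infty$
\begin{equation}\label{e-swap}
s\otimes t=s\beta_g(t)=\beta_g(t)s=\gamma_g(t)\otimes s.
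\end{equation}
Given $x\in A(K)$, take for $s$ and $t$ unitaries that move $\rho$ to the left of $K$ and $I$, and $\sigma$ to the right of $K$ and $J$. Equation (\ref{e-swap}) applies after enlarging $I$ to the left and $J$ to the right. Now $\rho'\sigma'(x)=\beta_g(x)=\gamma_g(\sigma')\rho'(x)$, and conjugating with the unitary (\ref{e-swap}) gives $\rho\sigma(x)=\gamma_g(\sigma)\rho(x)$.

Hence $1$ is a morphism $\rho\sigma\to\gamma_g(\sigma)\rho$ for every $(I,J)$-pair, and (\ref{e-swap}) says that this family is natural. Every pair with homogeneous first entry is unitarily equivalent to an $(I,J)$-pair. So the family has a unique natural extension $c$, which is unitary. By uniqueness, $c$ does not change when $I<J$ are enlarged. Any two choices of $(I,J)$ can be enlarged so as to contain one and the same pair of intervals, far to the left and far to the right. Thus $c$ is independent of $(I,J)$. By naturality it suffices to check (\ref{e-axioms}) with $\rho,\pi$ localized in $I$ and $\sigma,\eta$ in $J$, and then all terms equal $1$.
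\qed

\begin{noname}
Let $(\GLoc A)^G$ be the category of objects and morphisms fixed by all $\gamma_g$. For invariant $\sigma$ and any $\rho=\sum_is_i\rho_i(\cdot)s_i^*$ with homogeneous $\rho_i$, put
\[ c_{\rho,\sigma}=\sum_i\sigma(s_i)\,c_{\rho_i,\sigma}\,s_i^*. \]
By naturality and Lemma \ref{l-loc},
\begin{equation}\label{e-nat}
c_{\rho,\sigma}\,(w\otimes t)=(\beta_g(t)\otimes w)\,c_{\pi,\eta}\qquad\mbox{for } w:\pi\to\rho,\quad t:\eta\to\sigma,\quad \partial\pi=g.
\end{equation}
In particular $c_{\rho,\sigma}$ does not depend on the decomposition. If a unitary $u$ moves $\rho$ to an object $G$-localized to the left of $\sigma$, then decomposing that object gives
\begin{equation}\label{e-dhr}
c_{\rho,\sigma}=\sigma(u^*)u .
\end{equation}
These operators constitute the braiding of $(\GLoc A)^G$. For trivial $G$, (\ref{e-dhr}) is the usual braiding of $\Loc A$.
\end{noname}

\subsection{Finite dimension and conjugates}\label{ss-rigid}

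Every object is normal on each $A(J)$, since it acts there as $\Ad u^*$ for a unitary $u$ that moves it to the right of $J$. Let $\GLoc_fA$ be the full subcategory of those $\rho$ for which $d(\rho)^2=[A(I):\rho(A(I))]$ is finite whenever $\rho$ is $G$-localized in $I$. Its part of degree $e$ is $\Loc_fA$.

\begin{noname}\label{facts}
We use these standard facts on the minimal index of type III factors \cite{longo,kos,lro}. A left inverse of an endomorphism $\rho$ of $M$ is a normal unital completely positive map $\phi$ with $\phi(\rho(a)x\rho(b))=a\phi(x)b$.
\begin{itemize}
\item[(a)] $[M:N]<\infty$ iff some normal conditional expectation $\mathcal E:M\to N$ satisfies $\mathcal E(x)\ge\lambda x$ for a constant $\lambda>0$ and all $x\ge0$. If $N=\rho(M)$, the expectations are the maps $\rho\phi$ with $\phi$ a left inverse.
\item[(b)] The index, with values in $[1,\infty]$, is multiplicative in towers. Its square root is additive under direct sums of endomorphisms.
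\item[(c)] $[M:\rho(M)]<\infty$ iff $\rho$ has a conjugate $\sigma$. This means that there are $r:\id\to\sigma\rho$ and $\ol r:\id\to\rho\sigma$ with $\ol r^*\rho(r)=r^*\sigma(\ol r)=1$. In that case $M\cap\rho(M)'$ is finite dimensional, and if it equals $\CC$ the left inverse is unique.
\item[(d)] In a tensor $C^*$-category conjugates are unique up to unitary equivalence. If they all exist and the unit is simple, the category is spherical and Frobenius reciprocity holds.
\end{itemize}
\end{noname}

The construction of the conjugate below adapts the way canonical endomorphisms are extended along a net in \cite{lre}. It needs no covariance.

\begin{prop}\label{p-rigid}
$\GLoc_fA$ is closed under products, direct sums, subobjects and the $G$-action. It is semisimple and has conjugates.
\end{prop}

\prf Let $\rho$ be homogeneous and $g$-localized in $I$. For $J\supset I$, let $N_J$ be the $*$-algebra generated by the algebras of the components of $J\setminus\ol I$. Then $\rho(N_J)=N_J$. By strong additivity the span of $A(I)N_J$ is $\sigma$-weakly dense in $A(J)$, and together with Haag duality we get $A(J)\cap N_J'=A(I)$. This has two consequences.
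\begin{itemize}
\item[(i)] Any left inverse of $\rho|_{A(J)}$ maps $A(I)$ into $A(J)\cap N_J'=A(I)$.
\item[(ii)] $\End\,\rho=A(I)\cap\rho(A(I))'$.
\end{itemize}
By (i) and \ref{facts}(a), finite index on $A(J)$ implies finite index on $A(I)$. So finiteness need only be tested on large intervals, and the closure properties follow from \ref{facts}(b). Semisimplicity follows from (ii) and \ref{facts}(c).

Now let $\rho$ be simple and in $\GLoc_fA$. By (ii), applied to $J\supset I$, each $\rho|_{A(J)}$ has a unique left inverse. By (i) these are the restrictions of a single map $\phi$ on $A_\infty$. Choose $\sigma,r,\ol r$ for $\rho|_{A(I)}$ as in \ref{facts}(c), scaled so that $r^*r=1$. Then $\phi=r^*\sigma(\cdot)r$ on $A(I)$. Define
\[ \ol\rho(x)=\phi(\ol r\,x\,\ol r^*),\qquad x\in A_\infty . \]
For $a\in A(I)$ and $b\in N_J$ we find
\[ \ol\rho(a\rho(b))=\phi(\ol ra\ol r^*)\,b=r^*\sigma(\ol r)\,\sigma(a)\,\sigma(\ol r^*)r\,b=\sigma(a)b . \]
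By density and normality, $\ol\rho$ is an endomorphism, $g^{-1}$-localized in $I$. The same formula shows that $r\in\Hom(\id,\ol\rho\rho)$ and $\ol r\in\Hom(\id,\rho\ol\rho)$. So $\ol\rho$ is a conjugate of $\rho$. Applying this to transported copies of $\rho$ and using uniqueness of conjugates, we see that $\ol\rho$ is transportable. It has finite index by \ref{facts}(c).
\qed

We have proved:

\begin{theorem}\label{t-cat}
For any group $G$ acting on a QFT $A$ on $\RR$, the category $\GLoc A$ is a braided crossed $G$-category. Its subcategory $\GLoc_fA$ is in addition semisimple, rigid and spherical.
\end{theorem}

\section{Fixpoint Theories and Galois Extensions}\label{s-orb}

From now on $G$ is finite. The orbifold theory $A^G$ consists of the algebras $B(I)=A(I)^G$, restricted to the space $\cH^G$ of invariant vectors. As in \cite{M}, we assume that it is a QFT on $\RR$. We write
\[ T=\sum_{g\in G}\beta_g . \]
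This is a $B_\infty$-bimodule map, and it sends $A(I)$ into $B(I)$.

\subsection{Regular isometries and the restriction functor $R$}\label{ss-R}

We call $v\in A_\infty$ a \emph{regular isometry} if its translates $v_g=\beta_g(v)$ satisfy
\[ v_g^*v_h=\delta_{g,h},\qquad \sum_gv_gv_g^*=1. \]
The first relation gives
\begin{equation}\label{e-key}
x=v^*\,T(vx)\qquad\mbox{for all }x\in A_\infty.
\end{equation}
The next lemma is well known, cf.\ \cite{dhr69}. We derive it from the axioms for completeness.

\begin{lemma}\label{l-v}
$B_\infty$ acts faithfully on $\cH^G$, so that we may identify $A^G$ with $B$. Every $A(I)$ contains a regular isometry.
\end{lemma}

\prf Choose disjoint intervals $I_g\subset I$ for $g\ne e$. There is a projection $q\in A(I_g)$ with $\beta_g(q)\ne q$. Replacing $q$ by $1-q$ if necessary, we may assume $z=(1-\beta_g(q))q\ne0$. Let $b\in A(I_g)$ be an isometry onto a spectral subspace of $z^*z$ on which $z$ is bounded below. Then $azb=1$ for some $a\in A(I_g)$. The elements $x_g=a(1-\beta_g(q))$ and $y_g=qb$ satisfy $x_gy_g=1$ and $x_g\beta_g(y_g)=0$. By locality, $x=\prod x_g$ and $y=\prod y_g$ satisfy
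\[ x\beta_h(y)=\delta_{h,e}. \]
In particular $\xi=x\sum_hV(h)y\xi$ for all $\xi\in\cH$. An operator that vanishes on $\cH^G$ and commutes with $x$ is therefore zero. As $I$ is arbitrary, this proves the first claim.

The row $Y=(\beta_h(y))_h:\cH^{\oplus|G|}\to\cH$ has the column $(\beta_h(x))_h$ as a left inverse. So $YY^*=T(yy^*)\in B(I)$ has closed range. Let $f\in B(I)$ be its inverse square root on that range and zero on its kernel. Then $fY=(\beta_h(fy))_h$ is an isometry. Its range projection lies in $B(I)$ and so equals $ss^*$ for an isometry $s\in B(I)$. Take $v=s^*fy$.
\qed

\begin{prop}\label{p-R}
Restriction to $B_\infty$ is a strict tensor functor $R:(\GLoc A)^G\to\Loc B$.
\end{prop}

\prf An invariant object $\theta$ preserves $B_\infty$. If it is $G$-localized in $I$, it fixes $B(I^\perp)$ pointwise. It remains to transport $\theta$ to a given interval $J$ by a unitary of $B_\infty$. Take a unitary $u\in A_\infty$ such that $\Ad u\circ\theta$ is $G$-localized in $J$, and a regular isometry $v\in A(J)$. Then
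\[ w=|G|^{-1/2}\,T(vu) \]
is an isometry in $B_\infty$. For $b\in B(J^\perp)$ we have $vu\,\theta(b)=b\,vu$, and applying $T$ gives $w\theta(b)=bw$. Hence $ww^*$ commutes with $B(J^\perp)$, so $ww^*=ss^*$ for an isometry $s\in B(J)$. Now $s^*w\in B_\infty$ is unitary, and $\Ad(s^*w)\circ\theta$ fixes $B(J^\perp)$ pointwise.
\qed

\subsection{The extension functor $E$}

Call an endomorphism of $A_\infty$ \emph{left-trivial} if it is the identity on $A_{<L}$ for some $L$. All objects of $\GLoc A$ are left-trivial, and so are all inner automorphisms.

\begin{lemma}\label{l-ext}
Let $\theta,\theta'$ be left-trivial and $t\in A_\infty$. If $t\theta(x)=\theta'(x)t$ holds on $B_{<K}$, it holds on $A_{<K}$. Consequently, if it holds on $B_\infty$, it holds on $A_\infty$.
\end{lemma}

\prf Choose a regular isometry $v\in A_{<K}$ so far to the left that it commutes with $t$ and is fixed by $\theta$ and $\theta'$. By (\ref{e-key}), any $x\in A_{<K}$ equals $v^*b$ with $b\in B_{<K}$. Then $t\theta(x)=v^*t\theta(b)=v^*\theta'(b)t=\theta'(x)t$.
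\qed

\begin{prop}\label{p-E}
Each $\rho\in\Loc B$ has a unique left-trivial extension $E(\rho)$ to $A_\infty$. It commutes with $G$, and it is the identity on $A_{<I}$ if $\rho$ is localized in $I$. Moreover $\Hom(E(\rho),E(\sigma))^G=\Hom(\rho,\sigma)$.
\end{prop}

\prf For each $K$ choose a unitary $u_K\in B_\infty$ that moves $\rho$ into $K$, with $u_I=1$. Then $\rho=\Ad u_K^*$ on $B_{<K}$. If $\inf K\le\inf K'$, then $\Ad u_K^*$ and $\Ad u_{K'}^*$ agree on $B_{<K}$, and hence on $A_{<K}$ by Lemma \ref{l-ext}. So we may define $E(\rho)=\Ad u_K^*$ on $A_{<K}$. This commutes with $G$ because $u_K$ is invariant. Uniqueness and the last claim follow from Lemma \ref{l-ext}.
\qed

\subsection{The isomorphism $\Loc_fA^G\cong(\GLoc_fA)^G$}\label{ss-iso}

The following is the central step.

\begin{prop}\label{p-split}
Let $\theta$ be an endomorphism of $A_\infty$ that is the identity on $A_{<I}$ and on $B_{>I}$. Then
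\[ \theta=\sum_gs_g\,\theta_g(\cdot)\,s_g^*, \]
where $g$ runs through a subset of $G$, the $s_g\in A(I)$ are isometries with $\sum_gs_gs_g^*=1$, and $\theta_g$ is $g$-localized in $I$.
\end{prop}

\prf Take a regular isometry $v\in A_{>I}$ and put $p_g=\theta(v)^*v_g$. For $x\in A_{>I}$ we have $T(vx)\in B_{>I}$. Applying $\theta$ to (\ref{e-key}) therefore gives
\begin{equation}\label{e-split}
\theta(x)=\theta(v)^*\,T(vx)=\sum_gp_g\,\beta_g(x),\qquad x\in A_{>I}.
\end{equation}
If $v'\in A_{>I}$ is another regular isometry, (\ref{e-split}) with $x=v'^*$ yields $\theta(v')^*v'_h=p_h$. Thus $p_g$ does not depend on $v$, and we may place $v$ as far to the right as we wish.

Given $y\in A_\infty$, place $v$ to the right of both $y$ and $\theta(y)$. Then $\theta(v)^*$ and $v_g$ commute with $\theta(y)$, so $p_g\in\End\,\theta$. Next place $v$ to the right of all the $p_k$. By (\ref{e-split}),
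\[ p_g^*p_h=v_g^*\,\theta(vv^*)\,v_h=\sum_kp_k\,v_g^*v_k\,v_k^*v_h=\delta_{g,h}\,p_g . \]
So the $p_g$ are mutually orthogonal projections. Their sum is $\theta(1)=1$.

For $x\in A_{>I}$, (\ref{e-split}) and its adjoint now give
\[ p_g\beta_g(x)=p_g\theta(x)=\theta(x)p_g=\beta_g(x)p_g. \]
Hence $p_g$ commutes with $A_{>I}$. It also commutes with $\theta(A_{<I})=A_{<I}$, so $p_g\in A(I)$. If $p_g\ne0$, write $p_g=s_gs_g^*$ with an isometry $s_g\in A(I)$. Then $\theta_g=s_g^*\theta(\cdot)s_g$ is the identity on $A_{<I}$ and equals $\beta_g$ on $A_{>I}$.
\qed

\begin{theorem}\label{t-main}
$E$ and $R$ are mutually inverse isomorphisms of strict braided tensor categories between $\Loc A^G$ and $(\GLoc A)^G$. They preserve dimensions, and so restrict to an isomorphism
\[ \Loc_fA^G\cong(\GLoc_fA)^G . \]
\end{theorem}

\prf Let $\rho\in\Loc B$ be localized in $I$. Proposition \ref{p-split} applies to $\theta=E(\rho)$. If $u$ moves $\rho$ to $\rho'$ localized in $J$, it also applies to $\theta'=E(\rho')$, and $u\in\Hom(\theta,\theta')$. By Lemma \ref{l-loc}, $s_h'^*us_g=0$ for $h\ne g$. So $s_g'^*us_g$ is a unitary from $\theta_g$ to $\theta'_g$. Hence the $\theta_g$ are transportable, and $E(\rho)$ is an object of $(\GLoc A)^G$, $G$-localized in $I$.

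Clearly $RE=\id$, and $ER=\id$ by the uniqueness in Proposition \ref{p-E}. Both functors act as the identity on morphisms, and $R$ is strictly monoidal. Both braidings are given by (\ref{e-dhr}), where we can use the same $u\in B_\infty$.

Finally, $[A(I):B(I)]<\infty$ because $T(x)\ge x$ for $x\ge0$. The two towers
\[ \theta(B(I))\subset\theta(A(I))\subset A(I),\qquad \theta(B(I))\subset B(I)\subset A(I) \]
and \ref{facts}(b) give $[A(I):\theta(A(I))]=[B(I):\rho(B(I))]$.
\qed

\begin{rema}
1. The strict fixpoint category is equivalent to the equivariantization, as observed in \cite{M}. To see this, let $u_g:\theta\to\gamma_g(\theta)$ be unitaries with $u_{gh}=\beta_g(u_h)u_g$. The isometry $w=|G|^{-1/2}\sum_gv_gu_g$ satisfies $\beta_k(w)=wu_k^*$. So $ww^*=ss^*$ for an isometry $s\in B_\infty$, and the unitary $s^*w$ carries $(\theta,u)$ to an invariant object with all $u_g=1$.

2. Strong additivity was used only in Subsection \ref{ss-rigid}, and Haag duality only in the form $A_\infty\cap A(I^\perp)'=A(I)$, for $A$ and for $B$. This form holds for every M\"obius covariant net on $S^1=\RR\cup\{\infty\}$. Indeed, an element of $A_\infty$ commutes with the algebra of a neighbourhood of $\infty$, so additivity and Haag duality on the circle apply. The isomorphism $\Loc A^G\cong(\GLoc A)^G$ therefore holds for all such nets with a faithful action of $G$. This is the counterpart, for endomorphisms, of the braided equivalence in \cite{ms2}.
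\end{rema}

\subsection{The Galois extension $\cC\rtimes\cS$}

We identify $\cC=\Loc_fA^G$ with $(\GLoc_fA)^G$ by Theorem \ref{t-main}. A morphism of $\cC$ is then an invariant morphism of $\GLoc_fA$. The subcategory $\cS$ consists of the objects that are multiples of $\id$ in $\GLoc_fA$. It is equivalent to $\Rep\,G$ via $\rho\mapsto\Hom_{\GLoc A}(\id,\rho)$, cf.\ \cite{dhr69}.

Fix a regular isometry $v$. The regular representation, with its structure as the Frobenius algebra of functions on $G$, is given by
\[ \Gamma=\sum_gv_g(\cdot)v_g^*,\qquad \Delta=\sum_gv_gv_gv_g^*,\qquad \varepsilon=\sum_gv_g^* . \]
Here $\Delta$ and $\varepsilon$ are the coproduct and counit, and their adjoints are the product and unit. Its automorphisms are the right translations $\tau_k=\sum_gv_{gk^{-1}}v_g^*$, and $k\mapsto\tau_k$ identifies $G$ with its automorphism group. We note that
\begin{equation}\label{e-rules}
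\Gamma(x)v_g=v_gx,\qquad \Delta v=vv,\qquad \varepsilon v=1,\qquad \tau_kv=v_{k^{-1}} .
\end{equation}

We recall the definition of the crossed product from \cite{M04,M}. The category $\cC\rtimes_0\cS$ has the objects of $\cC$, with the same tensor product. Its morphisms $\rho\to\sigma$ are the elements of $\Hom_\cC(\Gamma\rho,\sigma)$. For $s$ with source $\rho$, the composition, tensor product, adjoint and $G$-action are
\begin{gather*}
t\bullet s=t\,\Gamma(s)\,\Delta,\qquad s\mathbin{\hat\otimes}t=(s\otimes t)\,\Gamma(c_{\Gamma,\rho})\,\Delta,\\
s^\dagger=\varepsilon\Delta^*\,\Gamma(s^*),\qquad \gamma_k(s)=s\,\tau_k^{-1}.
\end{gather*}
The category $\cC$ is embedded by $\iota(s)=s\varepsilon$.

The objects of $\cC\rtimes\cS$ are the pairs $(\rho,p)$, where $p$ is a non-zero projection on $\rho$ in $\cC\rtimes_0\cS$. The morphisms $(\rho,p)\to(\sigma,q)$ are those $s$ with $s=q\bullet s\bullet p$. The braiding of $(\rho,p)$ with $(\sigma,q)$ is $\iota(c_{\rho,\sigma})\bullet(p\mathbin{\hat\otimes}q)$.

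To define the grading, let $m_\rho=c_{\rho,\Gamma}\,c_{\Gamma,\rho}$ be the monodromy. Let $\ol r:\id\to\rho\ol\rho$ belong to a standard solution of the conjugate equations in $\cC$. A simple object $(\rho,p)$ has degree $g$ if the partial trace
\begin{equation}\label{e-deg}
\delta=\Gamma(\ol r^*)\,m_\rho^*\,\Gamma(p)\,\Delta\,\Gamma(\ol r)\ \in\End_\cC\,\Gamma
\end{equation}
is a non-zero multiple of $\tau_g$.

We need only these definitions. That they yield a braided crossed $G$-category also follows from the proof below.

\subsection{The equivalence $\Loc_fA^G\rtimes\cS\simeq\GLoc_fA$}

\begin{lemma}\label{l-mon}
Let $\rho\in\cC$, and let $w:\pi\to\rho$ be a morphism of $\GLoc_fA$ with $\partial\pi=g$. Then
\[ c_{\Gamma,\rho}\,v_h=\rho(v_h),\qquad m_\rho\,v_hw=v_{gh}\,w . \]
\end{lemma}

\prf We have $v_h\in\Hom(\id,\Gamma)$ and $c_{\id,\rho}=c_{\pi,\id}=1$. So (\ref{e-nat}) gives the first formula, and it also gives $c_{\rho,\Gamma}\,\rho(v_h)w=\beta_g(v_h)w$.
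\qed

\begin{theorem}\label{t-conv}
There is an equivalence $F:\Loc_fA^G\rtimes\cS\to\GLoc_fA$ of braided crossed $G$-categories with $F\circ\iota=E$.
\end{theorem}

\prf For $\rho,\sigma\in\cC$ define
\[ \Phi:\Hom_\cC(\Gamma\rho,\sigma)\to\Hom_{\GLoc A}(\rho,\sigma),\qquad \Phi(s)=sv . \]
This is a bijection with inverse $t\mapsto T(tv^*)$. By (\ref{e-rules}) and Lemma \ref{l-mon},
\begin{align*}
\Phi(t\bullet s)&=t\,\Gamma(s)\,vv=\Phi(t)\Phi(s),\\
\Phi(s\mathbin{\hat\otimes}t)&=s\,\Gamma(\rho(t)c_{\Gamma,\rho})\,vv=sv\,\rho(t)\rho(v)=\Phi(s)\otimes\Phi(t),\\
\Phi(s^\dagger)&=\varepsilon\Delta^*v\,s^*=v^*s^*=\Phi(s)^*,\\
\Phi(\gamma_k(s))&=sv_k=\beta_k(\Phi(s)),
\end{align*}
and $\Phi(\iota(s))=s$. Thus $\Phi$ is a strict $G$-equivariant isomorphism from $\cC\rtimes_0\cS$ onto the full subcategory of $\GLoc_fA$ on the invariant objects.

For $X=(\rho,p)$ choose an isometry $w_X$ with $w_Xw_X^*=\Phi(p)$, taking $w_X=1$ if $\Phi(p)=1$. Put
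\[ F(X)=w_X^*\rho(\cdot)w_X,\qquad F(s)=w_Y^*\Phi(s)w_X\quad\mbox{for }s:X\to Y. \]
This functor is full and faithful. It is essentially surjective because, as in \cite{M}, any $\pi\in\GLoc_fA$ is a summand of the invariant object $\sum_gv_g\,\gamma_g(\pi)(\cdot)\,v_g^*$. Its monoidal and equivariant structures are the natural unitaries
\begin{gather*}
w_{X\otimes Y}^*(w_X\otimes w_Y):\ F(X)\otimes F(Y)\to F(X\otimes Y),\\
\beta_g(w_X)^*\,w_{\gamma_g(X)}:\ F(\gamma_g(X))\to\gamma_g(F(X)).
\end{gather*}
Each has the form $w'^*w$ for two isometries with the same range. For such isometries $(w''^*w')(w'^*w)=w''^*w$, so all coherence diagrams commute.

Let $X=(\rho,p)$ be simple. Then $F(X)$ is simple, hence homogeneous, say of degree $g$. Write $w=w_X$. By (\ref{e-rules}) and Lemma \ref{l-mon}, the operator (\ref{e-deg}) satisfies
\[ \delta v=\Gamma(\ol r^*)\,m_\rho^*\,v\,ww^*\ol r=v_{g^{-1}}\,(\ol r^*ww^*\ol r)=\lambda\,\tau_gv . \]
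Here $\lambda=\ol r^*ww^*\ol r\in\End(\id)$ is a scalar. It is non-zero because the conjugate equations imply $w^*\ol r\ne0$. Since $\Phi$ is injective, $\delta=\lambda\tau_g$. So $F$ preserves degrees.

Finally, for $X=(\rho,p)$ of degree $g$ and $Y=(\sigma,q)$, equation (\ref{e-nat}) reads
\[ c_{\rho,\sigma}\,(w_X\otimes w_Y)=(\beta_g(w_Y)\otimes w_X)\,c_{F(X),F(Y)} . \]
In view of the structure maps above, this says that $F$ preserves the braidings.
\qed

\section{The completely rational case}\label{s-rat}

A M\"obius covariant net $A$ on $S^1$ is completely rational if it is split, is strongly additive, and has finite two-interval index $\mu(A)$. Removing a point from the circle then gives a QFT on $\RR$. A faithful vacuum-preserving group of symmetries acts non-trivially on each interval, by the Reeh--Schlieder theorem. We use two published results about a completely rational net $A$.
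\begin{itemize}
\item \cite{klm} The category $\Loc_fA\simeq\Rep_fA$ has finitely many classes of simple objects, and their squared dimensions add up to $\mu(A)$. An object that has trivial monodromy with all objects is a multiple of the unit.
\item \cite{xu} For a finite group $G$ of symmetries, $A^G$ is completely rational.
\end{itemize}
By the second, Section \ref{s-orb} applies. The following proof is a concrete form of the categorical arguments of \cite{M04}.

\begin{theorem}\label{t-rat}
Let $A$ be completely rational and let the finite group $G$ act faithfully on $A$. For every $g\in G$, the category $\GLoc_fA$ has objects of degree $g$, and
\[ \sum_{\partial\sigma=g}d(\sigma)^2=\mu(A), \]
where the sum is over the classes of simple objects of degree $g$.
\end{theorem}

\prf The degrees that occur are closed under products and conjugation, so they form a normal subgroup $H$ of $G$. Consider the projection $q=|H|^{-1}\sum_{h\in H}\tau_h\in\End_\cC\,\Gamma$. It sends $v_k$ to the average of the $v_l$ over the coset $kH=Hk$. By Lemma \ref{l-mon}, $m_\rho\,qv_kw=qv_kw$ for every $\rho\in\cC$ and every inclusion $w$ of a homogeneous summand of $\rho$. Hence $m_\rho q=q$. By \cite{klm}, applied to $A^G$, the subobject of $\Gamma$ defined by $q$ is a multiple of the unit of $\cC$. Its dimension is $[G:H]$, whereas $\Hom_\cC(\id,\Gamma)=\CC\sum_kv_k$ is one-dimensional. Thus $H=G$.

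Now fix $\pi$ of degree $g$. Let $\rho$ and $\sigma$ run through the classes of simple objects of degree $e$ and $g$, respectively. Frobenius reciprocity gives
\[ d(\pi)\sum_\rho d(\rho)^2=\sum_{\rho,\sigma}d(\rho)\,d(\sigma)\dim\Hom(\pi\rho,\sigma)=\sum_\sigma d(\sigma)\,d(\ol\pi\sigma)=d(\pi)\sum_\sigma d(\sigma)^2 . \]
The left hand side equals $d(\pi)\mu(A)$ by \cite{klm}.
\qed

\end{document}
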